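\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathsf 1}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bk}{\mathbf k}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The epidemic threshold on random networks]
{The epidemic threshold of the contact process\\ on random networks with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:}}
We give a formula for the critical infection rate of the contact process on a Galton--Watson tree with offspring variable $\xi$, and hence for the onset of slow extinction on the configuration model. Let $\Lambda$ be the value of $\lambda$ at which
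$$\min_{0\le s\le1}\E\Big[\xi\Big(\frac{e^{\lambda^2\xi}-1}{\lambda\xi}\Big)^{s}\Big]$$
crosses one. The critical rate is within constant factors of $\Lambda$ for all offspring laws with mean bounded away from one. It is asymptotic to $\Lambda$ when the mean tends to infinity, with no assumption on the shape of the law. This answers a question of Nam, Nguyen and Sly. For scale-free networks with a degree cutoff we obtain the threshold, including its leading constant, for every power-law exponent. The proof analyses three survival strategies and uses a new recursion on trees to show that no other strategy does better.
\end{quote}

\vspace{0.2cm}
{\footnotesize\noindent\emph{MSc Classification:} Primary 60K35; Secondary 05C82, 82C22.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How large must the infection rate be for an epidemic to persist on a network with a given degree distribution? For infections without immunity the answer has been known only in special cases. The difficulty is that a vertex of high degree is reinfected many times by its own neighbours, and that such vertices also reinfect each other over long distances. In this paper we find a formula for the threshold that accounts for both effects. The setting is as follows.
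\begin{itemize}
\item {\bf Network model.} We consider the static configuration model with independent degrees, through its local limit, a Galton--Watson tree. The offspring variable~$\xi$ is the number of further neighbours of a vertex reached along an edge. Our only standing assumption is $1<m:=\E\xi<\infty$.\\[-2mm]
\item {\bf SIS infection.} In the \emph{contact process} an infected vertex recovers at rate one and infects each neighbour at rate $\lambda$. On the tree we start with only the root infected. The process \emph{survives} if, averaging also over the tree, the infected set stays nonempty forever with positive probability. Otherwise it \emph{dies out}.\\[-2mm]
\item {\bf Epidemic threshold.} Let $\lambda_1$ be the infimum of the rates at which the process survives. This is also the threshold of the network on $n$ vertices. For $\lambda>\lambda_1$ the extinction time from full occupancy is exponential in $n$ with high probability~\cite{NNS}. For $\lambda<\lambda_1$ the extinction time on the giant component is $e^{o(n)}$ and there is no metastable density~\cite{JLMo}. Our proofs concern only the tree.
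\end{itemize}

Mean-field theory~\cite{PV} suggests $\lambda_1\approx1/m$. Chatterjee and Durrett~\cite{CD}, following Berger et al.~\cite{BBCS}, showed that the threshold vanishes for all power laws, even when $m$ is finite. Attention then turns to the metastable density at small $\lambda$. Its decay was found for static networks by Mountford et al.~\cite{MVY}, and for evolving networks by Jacob, Linker and M\"orters~\cite{JLM}, who compare a short list of survival strategies and prove that the best of them is optimal. We carry out this programme for the threshold itself.

By results of Huang and Durrett~\cite{HD} and Bhamidi et al.~\cite{BNNS}, $\lambda_1>0$ if and only if $\xi$ has an exponential moment. Nam, Nguyen and Sly~\cite{NNS} proved $\lambda_1\sim1/m$ as $m\to\infty$ when $\xi$ is exponentially concentrated around its mean. They observed that this fails in general and raised the problem of finding the size of $\lambda_1$ for an arbitrary law. Even the order of magnitude was open for most truncated power laws~\cite{FJ}.
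\medskip

To explain our answer, consider a star with $k$ leaves and only its centre infected. For large $\lambda^2k$ the infection lasts for time $e^{(1+o(1))\lambda^2k}$, see~\cite{P,HD2}. For small $\lambda$ and bounded $\lambda^2k$ we show that the centre is infected for expected total time close to $T(\lambda^2k)$, where
$$T(x):=\frac{e^x-1}{x},\qquad T(0):=1.$$
The centre therefore makes on average about
$$A_\lambda(k):=\lambda\,T(\lambda^2k)$$
attempts to infect a given neighbour. These attempts can be used in three ways.
\begin{itemize}
\item[(i)] \emph{Direct spreading.} A vertex with $A_\lambda(k)\ll1$ infects each child with probability about $A_\lambda(k)$, and these infections form a supercritical branching process.\\[-2mm]
\item[(ii)] \emph{Long-range spreading.} A vertex with $A_\lambda(k)\gg1$ makes enough attempts to push the infection along a long path of ordinary vertices to the next large star.\\[-2mm]
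\item[(iii)] \emph{Cooperative spreading.} Adjacent large stars reinfect each other, so that their numbers of attempts multiply. Smaller stars help to relay the infection to the next such group.
\end{itemize}
Pooling of this kind also underlies the cumulative merging of M\'enard and Singh~\cite{MS}. The strategies suggest that a favourably ordered line of descent with offspring numbers $k_1,\dots,k_n$ is crossed with probability roughly $1\wedge\prod_i A_\lambda(k_i)$. As in the work of Lyons and Pemantle~\cite{LP} on random walks in random environment, the expected sum of these numbers over generation $n$ grows like the $n$th power of $\min_{0\le s\le1}\E[\xi A_\lambda(\xi)^s]$. We therefore define
\begin{equation}\label{Lambda}
\Lambda:=\sup\big\{\lambda>0\colon \E[\xi A_\lambda(\xi)^s]\le1\mbox{ for some }s\in[0,1]\big\},\qquad\sup\emptyset:=0.
\end{equation}
If $A_\lambda(\xi)\le1$ almost surely then $s=1$ is optimal, and the condition reads $\E e^{\lambda^2\xi}\le1+\lambda$.

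Our main result, Theorem~\ref{main}, says that $\Lambda$ gives the order of $\lambda_1$ whenever $m$ stays away from one, and its exact asymptotics when $m\to\infty$. We first state two consequences.

\begin{proposition}\label{scalefree}
Let $\tau>2$ and let $Z$ be a nonnegative integer random variable with $\E Z\in(1,\infty]$ and $\P(Z\ge k)\sim\mathfrak c\,k^{2-\tau}$ for some $\mathfrak c>0$. If $\xi=Z\one_{\{Z\le K\}}$ then, as $K\to\infty$,
$$\lambda_1\sim\left\{\begin{array}{ll}
1/m&\mbox{ if }2<\tau<\frac52,\\[1mm]
\sqrt{\theta_*/K}&\mbox{ if }\tau=\frac52,\\[1mm]
\sqrt{(\tau-\frac52)\,(\log K)/K}&\mbox{ if }\frac52<\tau\le3,\\[2mm]
\sqrt{\frac{\tau-3}{2\log\E Z}}\;\frac{\log K}{\sqrt K}&\mbox{ if }\tau>3,
\end{array}\right.$$
where $\theta_*$ is the unique positive solution of $\frac{\mathfrak c}2\int_0^1(e^{\theta u}-1)u^{-3/2}\,du=\sqrt\theta$.
\end{proposition}

This is the model of targeted immunisation of Fernley and Jacob~\cite{FJ}. They found the sharp threshold for $\tau<\frac52$ and its order for $\tau=\frac52$. For $\tau>\frac52$ they proved survival above a large multiple of the stated rates, but extinction only for $\lambda=O(K^{-1/2})$. Proposition~\ref{scalefree} proves the transition from extinction to survival at a single constant that they conjectured. For $\tau>3$ it also agrees with the prediction of Castellano and Pastor-Satorras~\cite{CP} for networks with largest degree $K$, and fixes the constant left undetermined there.

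Informally, reinfections play no role for $\tau<\frac52$, which is also where quick direct spreading prevails for the factor kernel with constant update rate in~\cite{JLM}. For $\frac52<\tau\le3$ a star of degree close to $K$ has about $K^{3-\tau}$ similar neighbours, and the threshold solves $\lambda e^{\lambda^2K}K^{3-\tau}\approx1$. For $\tau>3$ the next such star is at distance $r\approx(\tau-3)\log K/\log m$, and the threshold solves $\lambda^re^{\lambda^2K}\approx1$.

The second consequence describes exactly when the mean-field value is correct.

\begin{proposition}\label{meanfield}
For a sequence of offspring laws with $m\to\infty$ we have $m\lambda_1\to1$ if and only if
$$m\,\E\big[e^{a\xi/m^2}-1-a\xi/m^2\big]\longrightarrow0\qquad\mbox{for every }0<a<1.$$
\end{proposition}

\section{Statement of the main results}

We write $L=\log(1/\lambda)$, and $\E[V;E]$ for the expectation of $V\one_E$. The first theorem gives a sufficient condition for each strategy to succeed. Its constants, like those of the second theorem, do not depend on the offspring law.

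\begin{theorem}\label{survival}
Let $0<\eps\le\frac1{10}$ and $M<\infty$. There are $B=B(\eps)$ and $\lambda_0=\lambda_0(\eps,M)>0$ such that the process survives if $\lambda\le\lambda_0$ and one of the following holds.
\begin{itemize}
\item[(i)] {\bf (Direct spreading)} \ $\E[\xi A_\lambda(\xi);\lambda^2\xi\le M]\ge1+\eps$.\\[-2mm]
\item[(ii)] {\bf (Long-range spreading)} \ $\E[\xi\,m^{(1-3\eps)\lambda^2\xi/L};\lambda^2\xi\ge2L]\ge Bm^2$.\\[-2mm]
\item[(iii)] {\bf (Cooperative spreading)} \ $\E[\xi(\lambda e^{(1-3\eps)\lambda^2\xi})^s]\ge B$ for all $s\in[0,1]$.
\end{itemize}
\end{theorem}

To prove extinction we have to control all strategies at once, including those that use arbitrarily large groups of stars. The expected local survival time may then be infinite, so we combine a recursion on trees with fractional moments.

\begin{theorem}\label{extinction}\
\begin{enumerate}
\item Let $\lambda\le1$, $s\in(0,1]$, $\eta>0$ and $Q=\lambda e^{(1+\eta)\lambda^2\xi}$. The process dies out if
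\begin{equation}\label{ext1}
\E[\xi Q^s]+\eta^{-1}\,\E[\xi(Q\wedge Q^s)]<1.
\end{equation}
\item For $0<\eps\le\frac1{10}$ there is $\lambda_0=\lambda_0(\eps)>0$ such that the process dies out if $\lambda\le\lambda_0$ and
\begin{equation}\label{ext2}
\lambda\,\E\big[\xi\,T((1+4\eps)\lambda^2\xi)\big]\le1-4\eps.
\end{equation}
\end{enumerate}
\end{theorem}

Together these theorems give our main result.

\begin{theorem}\label{main}\
\begin{itemize}
\item[(a)] For every $m_*>1$ there is $C<\infty$ such that every offspring law with $m\ge m_*$ satisfies
$$C^{-1}\Lambda\le\lambda_1\le C\Lambda.$$
\item[(b)] Along any sequence of offspring laws with $\Lambda>0$ and $m\to\infty$,
$$\lambda_1/\Lambda\longrightarrow1.$$
\item[(c)] The same limit holds along any uniformly integrable sequence of offspring laws with $\inf m>1$ and $0<\Lambda\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
We have $\Lambda>0$ exactly when $\xi$ has an exponential moment, so (a) is a quantitative form of the criterion of~\cite{HD,BNNS}. Proposition~\ref{meanfield} contains the asymptotics for trees in~\cite{NNS}. Our proofs do not use these results.
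\end{remark}

\begin{remark}
The recursion of~\cite{BNNS} bounds the mean excursion time of a subtree by $\prod_w(1+\lambda S_w)$, where the $S_w$ are the mean excursion times at the children of its root. This assigns the time $e^{\lambda k}$ to a star. We keep the idea of comparing with a product chain, but wait only for those infections that will return to the root. This replaces $\lambda S_w$ by $\lambda^2+\lambda(S_w-1)$ and gives the correct exponent $\lambda^2k$, see Proposition~\ref{recursion}.
\end{remark}

Section~3 sets up the graphical representation and derives the function $T$. Theorems~\ref{survival} and~\ref{extinction} are proved in Sections~4 and~5. We deduce Theorem~\ref{main} and Proposition~\ref{meanfield} in Section~6, and Proposition~\ref{scalefree} in Section~7.

\section{Graphical representation}

We use independent Poisson processes of \emph{recovery marks}, with rate one at each vertex, and of \emph{arrows}, with rate $\lambda$ on each directed edge. A \emph{path} moves forward in time, may follow arrows, and avoids recovery marks. The vertices infected at time $t$ are those reached by paths from the initially infected set. Restricting paths to a subgraph can only reduce the infection.

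An event is \emph{increasing} if it is preserved by adding arrows and deleting recovery marks. By Harris' inequality increasing events are positively correlated. By the BK inequality, the probability that two increasing events are realised by disjoint collections of paths is at most the product of their probabilities. See~\cite{BG,L}.

Since $T(x)=\int_0^1e^{ux}\,du$, for $x\ge0$ and $\eps,s\in[0,1]$ we have
\begin{equation}\label{Tfacts}
e^{x/2}\vee\eps e^{(1-\eps)x}\le T(x)\le e^x,\qquad T(sx)\le T(x)^s.
\end{equation}

Consider a star with centre $v$ and $k$ leaves, let $(\zeta_t)$ be the contact process on it started from $\{v\}$, and put
$$G=\int_0^\infty\P(v\in\zeta_t)\,dt,\qquad G'=\int_0^\infty t\,\P(v\in\zeta_t)\,dt.$$
A \emph{direct pair} $(t,t')$ consists of an arrow from $v$ to a leaf at time $t$ and an arrow back at time $t'>t$, with no recovery mark at that leaf in between. Let $H^*$ be the first recovery mark at $v$ that lies in $[t,t')$ for no direct pair, and let
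$$h=\lambda^{-1}\,\E[1-e^{-\lambda H^*}].$$
As $H^*$ is at least the first recovery mark, $h\ge1/(1+\lambda)\ge1-\lambda$. The Poisson limit for pairs used in the next proof also appears in Fernley's work on periodic trees~\cite{F}.

\begin{lemma}\label{limit}
Fix $M$. As $\lambda\downarrow0$, uniformly over $k$ with $x:=\lambda^2k\le M$,
$$G=T(x)+o(1),\qquad G'=O(1),\qquad\lambda(G'-1)=o(\lambda+x),\qquad h\ge e^x-o(1).$$
\end{lemma}

\begin{proof}
Let $j$ be the number of infected leaves, $\cL$ the generator, $b=(M+1)e^{2M+1}$ and
$$V=b\big(1-\one_{\{v\notin\zeta\}}(1+\lambda)^{-j}\big)+\lambda j.$$
If $v$ is healthy then $\cL V=-\lambda j$ and $V\le2b\lambda j$. If $v$ is infected then $V\le b(1+\lambda j)$ and
$\cL V\le-be^{-\lambda j}+M-\lambda j\le-(1+\lambda j)/2$, as one sees by distinguishing whether $\lambda j\le2M+1$. Hence $\cL V\le-V/(2b)$ and $\P(v\in\zeta_t)\le e^{-t/(2b)}$. This bounds $G'$ and justifies dominated convergence below.

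By compactness we may assume that $x$ converges, and we write $x$ also for its limit. The direct pairs of one leaf have intensity $\lambda^2e^{-(t'-t)}\,dt\,dt'$, and the probability that two of them start in a fixed bounded interval is $O(\lambda^3)$. So the direct pairs starting in a bounded interval converge in total variation to a Poisson process with intensity $xe^{-(t'-t)}\,dt\,dt'$.

In the limit, record the state $i\in\{0,1\}$ of $v$ and the number $n$ of pairs in progress that started while $v$ was infected. This is a Markov chain. When $i=1$ a pair starts at rate $x$ and $v$ recovers at rate one. Each pair ends at rate one and then infects $v$. Let $g(i,n)$ be the expected time spent in $(i,n)$ before the almost sure absorption in $(0,0)$. Absorption occurs only from $(1,0)$, so $g(1,0)=1$. Counting visits to $(0,n)$ gives $ng(0,n)=g(1,n)$ for $n\ge1$. Counting crossings between $n$ and $n+1$ gives
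$$xg(1,n)=(n+1)\big(g(1,n+1)+g(0,n+1)\big)=(n+2)\,g(1,n+1).$$
Thus $G\to\sum_nx^n/(n+1)!=T(x)$. If $x\to0$ then $G'\to1$, and the third claim follows by treating $x\le\sqrt\lambda$ and $x>\sqrt\lambda$ separately.

Finally, the number of all pairs in progress is in the limit an $M/M/\infty$ queue started empty. It is empty at time $t$ with probability tending to $e^{-x}$. The recovery marks that find it empty form a renewal process, whose mean spacing is therefore $e^x$. Fatou's lemma gives the bound on $h$.
\end{proof}

\section{Survival and upper bounds on the threshold}

In this section we prove Theorem~\ref{survival}. Each strategy gives a lower bound on the probability of crossing a line of descent, and we first show that such bounds suffice.

A \emph{word} is a finite sequence $\bk=(k_1,\dots,k_n)$ of positive integers. Its \emph{caterpillar} is the path $v_1,\dots,v_{n+1}$ with $k_i-1$ leaves attached to $v_i$ for each $i\le n$. Let $u(\bk)$ be the probability that the contact process on the caterpillar, started from $\{v_1\}$, ever infects $v_{n+1}$. By the strong Markov property $u(\bk\bk')\ge u(\bk)u(\bk')$ for concatenated words. Put $\nu(\bk)=\prod_ik_i\P(\xi=k_i)$.

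\begin{lemma}\label{words}
Let $\mathcal W$ be a set of words, none of which is a prefix of another. If $\sum_{\bk\in\mathcal W}\nu(\bk)u(\bk)>1$, the process survives. In particular $\lambda_1\le1/(m-1)$.
\end{lemma}

\begin{proof}
We may take $\mathcal W$ finite. Let $\chi_n$ be the sum of $\nu(\bk)u(\bk)$ over all words of length $n$. The concatenations of $j$ words from $\mathcal W$ are distinct and have length $O(j)$, and their total weight grows exponentially in $j$. So we can fix $n$ with $\chi_nm\lambda/(1+\lambda)>1$.

The ancestors of a vertex $y$ in generation $n$ form, together with their children, a caterpillar. The expected number of $y$ with word $\bk$ is $\nu(\bk)$. Call a child $z$ of $y$ a \emph{successor} of the root if a path in this caterpillar infects $y$, and after the first such time $y$ sends an arrow to $z$ before recovering. The expected number of successors is $\chi_nm\lambda/(1+\lambda)$. The successors and these infection times are independent of the subtrees rooted in generation $n+1$ and of the marks and arrows in them. Repeating the construction in the subtrees gives a supercritical Galton--Watson process.

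Hence infinitely many vertices are infected with positive probability. This takes infinite time, because the expected number infected by time $t$ is at most $\sum_n(m\lambda t)^n/n!$. For the last claim take all words of length one and use $u(k)\ge\lambda/(1+\lambda)$.
\end{proof}

\subsection{Direct spreading}
Let $\ell$ be the total time for which the centre of a star with $k-1$ leaves is infected. As $\ell^2/2\le\int t\one_{\{v\in\zeta_t\}}\,dt$, Lemma~\ref{limit} gives
$$u(k)=\E[1-e^{-\lambda\ell}]\ge\lambda G-\lambda^2G'=(1-o(1))A_\lambda(k)$$
uniformly for $\lambda^2k\le M$. Lemma~\ref{words}, applied to words of length one, proves part~(i).

\subsection{Properties of stars}
Fix $\eps$ and put $\alpha=\eps/4$. Consider a star with $k-1$ leaves, $j$ of them infected, and let $x=\lambda^2k$. The star is \emph{alive} if its centre is infected or $\lambda j\ge1$. It is \emph{full} if $j\ge J:=\lceil(1-\alpha)\lambda k\rceil$. Both properties are increasing, and for $x\ge2$ a full star is alive. Put
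$$a(k)=\lambda e^{(1-2\eps)\lambda^2k}.$$

\begin{lemma}\label{star}
There are $c,t_0,M_1>0$, depending only on $\eps$, such that the following hold for small $\lambda$.
\begin{itemize}
\item[(a)] If $x\ge M_1$ and the star is initially full, it ceases to be alive by time $t$ with probability at most $(1+t)e^{-(1-\eps)x}$.
\item[(b)] If $x\ge M_1$ and the star is initially alive, then for each $t\in[2t_0,\frac12e^{(1-\eps)x}]$ it is full at time $t$ with probability at least $c$.
\item[(c)] If the centre is initially infected, or if $x\ge M_1$ and the star is initially alive, an additional neighbour of the centre receives the infection by time $1/\lambda$ with probability at least $c\,(a(k)\wedge1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\theta=1/(1+(1-\alpha)\lambda)$. Put $F=\theta^{j\wedge J}$ if the centre is infected and $F=\theta^{j\wedge J}/\alpha$ otherwise. If the centre is healthy then $\cL F\le0$. If it is infected and $j<J$ then
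$$\cL F/F\le\alpha^{-1}-(1-\alpha)\lambda\big(\lambda\theta(k-1-j)-j\big)\le\alpha^{-1}-(1-\alpha)\alpha x/2\le0$$
for small $\lambda$ and large $M_1$. In the remaining case $\cL F\le(\alpha^{-1}+x+1)\theta^J$. Moreover $\theta^J\le e^{-(1-3\alpha)x}$, initially $F\le\theta^J/\alpha$, and $F\ge1/(e\alpha)\ge1$ when the star is not alive. Optional stopping gives (a) for large $M_1$.

For the other parts we claim that there are $t_0\ge2$ and $c_0>0$ such that, starting alive with $x\ge M_1$,
\begin{equation}\label{fill}
\P\big(\mbox{the centre is infected throughout $[1,t_0]$ and the star is full at time $t_0$}\big)\ge c_0.
\end{equation}
Indeed, with probability $e^{-t_0}$ the centre has no recovery mark in $[0,t_0]$. If it starts healthy, each of at least $1/\lambda$ leaves infects it by time one with probability at least $\lambda/4$. Using the arrows in $[1,t_0]$, each leaf is then infected at time $t_0$ independently with probability at least $(1-\alpha/2)\lambda$, if $t_0$ is large. Chebyshev's inequality gives~\eqref{fill}.

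(b) Apply \eqref{fill} on $[0,t_0]$, part (a) on $[t_0,t-t_0]$, and \eqref{fill} again. This gives the lower bound $c_1=c_0^2/2$.

(c) For $x<M_1$ an arrow before time one and before the first recovery suffices, and this has probability at least $\lambda/4$. Otherwise let $\pi$ be the probability in question and $t_1=\frac12(\lambda^{-1}\wedge e^{(1-2\eps)x})$. We may assume $t_1\ge4t_0$. There are at least $t_1/(2t_0)$ multiples of $t_0$ in $[2t_0,t_1]$. At each of them, with probability at least $c_1-\pi$, the star is full and the neighbour has not yet been infected. By \eqref{fill} it is then infected within time $t_0$ with probability at least $c_0\lambda/2$. Thus $\pi\ge(c_1-\pi)c_0\lambda t_1/(4t_0)$, and $\lambda t_1=(a(k)\wedge1)/2$ gives the claim.
\end{proof}

Call $k$ \emph{strong} if $a(k)\ge1$ and \emph{weak} otherwise. If $k$ is strong then $\lambda^2k\ge L$ and $e^{(1-\eps)\lambda^2k}\ge\lambda^{-1-\eps}$. The next lemma shows that adjacent strong stars cooperate.

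\begin{lemma}\label{chain}
Let $r_0=\lceil1/\eps\rceil$. There is $c=c(\eps)\in(0,1)$ such that, for small $\lambda$, every word $\bk$ of length $n$ whose first $r$ letters are strong, where $0\le r\le r_0$, satisfies
$$u(\bk)\ge c\,\Big(1\wedge c^n\prod_{i\le r}a(k_i)\prod_{i>r}\big(a(k_i)\wedge1\big)\Big).$$
\end{lemma}

\begin{proof}
For $r=0$ iterate Lemma~\ref{star}(c). Let $r\ge1$, and put $\Delta=(r+1)/\lambda$, $x_i=\lambda^2k_i$, $\Sigma=\sum_{i\le r}x_i$ and $P=\prod_{i\le r}a(k_i)$. Call a configuration \emph{complete} if the first $r$ stars are full. All constants below depend only on $\eps$.

Suppose one of these stars is alive. By Lemma~\ref{star}(c), any given one of them is alive at some time in $[0,(r-1)/\lambda]$ with probability bounded below. By Lemma~\ref{star}(b) it is then full at time $\Delta$ with probability bounded below. By Harris' inequality the configuration is therefore complete at time $\Delta$ with probability at least some $c_2>0$.

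Now start from a complete configuration and put $N_0=\lceil\Sigma/c_2\rceil$. The processes restricted to the individual stars are independent. If one of them stays alive until time $N_0\Delta$, the previous paragraph applies $N_0$ times. So the probability that the configuration is complete at none of the times $\Delta,\dots,N_0\Delta$ is at most
$$\prod_{i\le r}\big[(1+N_0\Delta)e^{-(1-\eps)x_i}\big]+(1-c_2)^{N_0}\le\frac{(C\Sigma)^re^{-\eps\Sigma}}P+e^{-\Sigma}\le\frac{C'}P.$$
By iteration, with probability at least $1-p$, where $p=nC'/P$, the configuration is complete at some time $j\Delta$ with $j\ge n$. On the other hand, by Lemma~\ref{star}(c), the vertex $v_{n+1}$ is infected before time $n\Delta$ with probability at least $q=c_3^n\prod_{i>r}(a(k_i)\wedge1)$.

Let $u_*$ be the smallest probability of ever infecting $v_{n+1}$ from a complete configuration. For a minimising configuration let $q'\ge q$ be the probability of doing so by time $n\Delta$. Then $u_*\ge q'+(1-q'-p)u_*$, whence $u_*\ge q/(q+p)$. As $u(\bk)\ge c_2u_*$ and $n\le2^n$, the lemma follows.
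\end{proof}

\subsection{Long-range spreading}
Let $\mathcal W$ consist of the words whose first letter $k$ satisfies $x=\lambda^2k\ge2L$ and whose length is $n(k)=\lfloor(1-3\eps)x/L\rfloor\ge1$. No such word is a prefix of another, and the first letter is strong. As $a\ge\lambda$, Lemma~\ref{chain} with $r=1$ gives
$u(\bk)\ge c\,(1\wedge(c\lambda)^{n(k)}e^{(1-2\eps)x})=c$
for small $\lambda$. Under condition (ii),
$$\sum_{\bk\in\mathcal W}\nu(\bk)u(\bk)\ge c\,\E\big[\xi m^{n(\xi)-1};\lambda^2\xi\ge2L\big]\ge cB,$$
so Lemma~\ref{words} applies if $B>1/c$.

\subsection{Cooperative spreading}
Put $\hat a(k)=\lambda e^{(1-3\eps)\lambda^2k}$. Then $\hat a\le a$, and $\hat a\le\lambda^\eps a$ on strong letters. We rearrange a word $\bk$ of length $n$ into a word $\bk'$ made of blocks, keeping the order among strong letters and among weak letters. While at least $r_0$ strong letters remain, form a block from the next $r_0$ of them, followed by as many of the next weak letters as keep the product of $a$ over the block at least one. The last block, possibly empty, consists of the remaining strong letters followed by the remaining weak ones.

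Let $P$ be the product of $a$ over the last block. If this block has no weak letter then $P\ge1$. Otherwise the product of $a$ over each earlier block is below $1/\lambda$, so the product of $\hat a$ over it is at most $\lambda^{\eps r_0-1}\le1$. In both cases $P\ge1\wedge\prod_i\hat a(k_i)$. Applying Lemma~\ref{chain} to each block gives
$$u(\bk')\ge c^{2n}\Big(1\wedge\prod_{i\le n}\hat a(k_i)\Big).$$
The map $\bk\mapsto\bk'$ preserves $\nu$. It is at most $2^n$-to-one, as $\bk$ is determined by $\bk'$ and the positions of its strong letters. Hence $\chi_n\ge(c^2m/2)^n\,\E[1\wedge e^{S_n}]$, where $S_n$ is a sum of $n$ independent copies of $\log\hat a(k)$ with $k$ drawn from $\nu/m$.

Let $\psi(s)=\log\E e^{sS_1}$ and let $\psi^*$ be its Legendre transform. The lower bound in Cram\'er's theorem, which requires no moment assumption~\cite[Theorem~2.2.3]{DZ}, gives
$$\liminf_{n\to\infty}\tfrac1n\log\E[1\wedge e^{S_n}]\ge\sup_y\min_{0\le s\le1}\big(sy-\psi^*(y)\big)=\min_{0\le s\le1}\psi(s).$$
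The equality follows from the minimax theorem and $\psi^{**}=\psi$. Under condition (iii) we get $\liminf\chi_n^{1/n}\ge c^2B/2$. For $B>2/c^2$, Lemma~\ref{words} applies to the words of some fixed length. This completes the proof of Theorem~\ref{survival}.

\section{Extinction and lower bounds on the threshold}

We first prove a recursion on a deterministic finite tree. We then show that, under the conditions of Theorem~\ref{extinction}, it remains stable on Galton--Watson trees of any height.

\subsection{A recursion}
Fix a finite tree with root $o$, and give $o$ an auxiliary parent. Let $\cT_v$ consist of $v$ and its descendants. Arrows from the parent of $v$ to $v$ are \emph{entrances} of $v$, and arrows in the opposite direction are \emph{exits}. An exit at time $t$ is reached by any path that reaches $(v,t)$.

To keep track of infections that move away from the root, fix $\delta>0$ and add independent \emph{ghost marks} at rate $\delta/N$ at every vertex, where $N$ will tend to infinity. In the definition of increasing events, ghost marks count like arrows. For a random variable $V\in[0,\infty]$ defined from this representation put
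$$\|V\|=\limsup_{N\to\infty}\E[V\wedge N].$$

Consider the paths in $\cT_v$ that start from $(v,t)$. Let $R_v(t)=\infty$ if they reach a ghost mark. Otherwise let $R_v(t)$ be the time of the last exit of $v$ that they reach, or $t$ if there is none. Write $R_v=R_v(0)$, and define the set of \emph{covered} times
$$\cC_v=\bigcup_{t\text{ entrance of }v}\big[t,R_v(t)\big).$$
Let $D_v$ be the first time outside $[0,R_v)\cup\cC_v$. Let $H_v$ be the first recovery mark at $v$ that precedes all ghost marks at $v$ and lies in $\cC_w$ for no child $w$ of $v$. Either is infinite if no such time exists. Put $d_v=\|D_v\|$ and $W_v=\|H_v\|\ge1$. We have the following property:
\begin{equation}\label{blocked}
\begin{array}{c}
\mbox{if $t\le H_v<\infty$, no path in $\cT_v$ from $(v,t)$}\\
\mbox{visits $v$ after time $H_v$ or reaches a ghost mark.}
\end{array}
\end{equation}
Indeed, a path returning to $v$ after $H_v$ enters some $\cT_w$ before $H_v$ and leaves it afterwards, so that $H_v\in\cC_w$. A path reaching a ghost mark must therefore do so at $v$ before $H_v$, or in some $\cT_w$ entered before $H_v$. Both contradict the definition of $H_v$.

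The end of a covered interval is not a stopping time. The next lemma shows that the information it carries about the future can only help extinction.

\begin{lemma}\label{renewal}
The set $\cC_v\cap[0,N]$ is stochastically dominated by the set of busy times in $[0,N]$ of an alternating renewal process that starts idle, has exponential idle periods of rate $\lambda$, and has busy periods distributed as $D_v$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first entrance and $\rho$ the first uncovered time in $[\sigma,\infty)$. Then $\sigma$ is exponential and $\rho-\sigma$ is an independent copy of $D_v$. If $\rho$ is finite, it is one of the stopping times $\tau_0=\sigma<\tau_1<\cdots$, where $\tau_1,\tau_2,\dots$ are the exits after $\sigma$. The event $\{\rho=\tau_n\}$ is the intersection of two events:
\begin{itemize}
\item Paths from the entrances before or at time $\tau_n$ reach no ghost mark by time $\tau_n$, and $[\sigma,\tau_n)$ is a union of intervals $[t,t')$ in which an entrance $t$ is connected to an exit $t'\le\tau_n$.
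\item From the vertices occupied by these paths at time $\tau_n$, no later exit and no ghost mark can be reached.
\end{itemize}
The first event is determined at time $\tau_n$. Given the past, the second is decreasing in the representation after $\tau_n$. On their intersection, $\cC_v\cap[\tau_n,\infty)$ is the covered set generated by the entrances after $\tau_n$, which is an increasing function of the representation after $\tau_n$.

Apply Harris' inequality conditionally on the past and sum over $n$. It follows that, given $(\sigma,\rho)$ with $\rho<\infty$, the part of $\cC_v$ after $\rho$ is dominated by an independent copy of $\cC_v$ shifted by $\rho$. We repeat the argument for this copy, and so on. The lemma follows since almost surely only finitely many cycles meet $[0,N]$.
\end{proof}

Let $h_v$ be the quantity $h$ of Section~3 for the star formed by $v$ and its children.

\begin{proposition}\label{recursion}
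For every vertex $v$, with $w$ ranging over its children,
\begin{equation}\label{rec}
W_v\le(1+\delta)\prod_w(1+\lambda d_w),\qquad d_v\le W_v-h_v\le W_v-1+\lambda.
\end{equation}
Moreover $\delta\,\E S\le W_o$, where $S$ is the total infected time, summed over all vertices, of the contact process on $\cT_o$ started from $\{o\}$.
\end{proposition}

\begin{proof}
The sets $\cC_w$ are independent of each other and of the marks at $v$, and $H_v\wedge N$ is increasing in each of them. We may therefore replace them by independent renewal processes as in Lemma~\ref{renewal}. We treat the ghost marks at $v$ as one more such process, with rate $\delta/N$ and infinite busy period. Write $\lambda_i$ and $D_i$ for the rate and busy period of the $i$th process, and put
$$a_i=\lambda_i\E[D_i;D_i\le N],\qquad b_i=N\lambda_i\P(D_i>N).$$
First suppress all busy periods longer than $N$. Process $i$ is then idle at time $t$ with probability tending to $1/(1+a_i)$. The system regenerates at each recovery mark of $v$ that finds all processes idle. If $H'$ is the first such mark, the renewal theorem gives $\E H'=\prod_i(1+a_i)$. By the renewal reward theorem the expected idle time of process $i$ before $H'$ is $\E H'/(1+a_i)$. The suppressed periods would start at rate $b_i/N$ during this idle time, and they matter only if one starts before $H'$. Hence
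$$\E[H_v\wedge N]\le\prod_i(1+a_i)\Big(1+\sum_i\frac{b_i}{1+a_i}\Big)\le\prod_i(1+a_i+b_i).$$
As $a_i+b_i=\lambda_i\E[D_i\wedge N]$, the first inequality follows.

If $H_v<\infty$ then, by \eqref{blocked}, $D_v$ is at most the time of the last exit before $H_v$, taken to be zero if there is none. The exits of $v$ are independent of $H_v$, and the last exit before time $t$ has mean
\begin{equation}\label{f}
f(t):=t-\lambda^{-1}(1-e^{-\lambda t}).
\end{equation}
Since $H_v\ge H^*$, we obtain $\E[D_v\wedge N]\le\E[H_v\wedge N]-h_v+\P(H_v>N)/\lambda$. By induction from the leaves $W_v<\infty$, so $\P(H_v>N)\to0$. This proves \eqref{rec}.

Finally \eqref{blocked} gives $\E[H_o\wedge N]\ge N\,\E[1-e^{-\delta S/N}]$, and Fatou's lemma gives the last claim.
\end{proof}

We apply this to the Galton--Watson tree cut at generation $n$, so that $W_v$ and $d_v$ become functions of the random subtree $\cT_v$. Survival forces the total infected time to be infinite. By monotone convergence it therefore suffices to bound $\E W_o^s$ uniformly in $n$, for some $s,\delta>0$.

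If $v$ has $k$ children we write $x=\lambda^2k$. For any nonnegative numbers $y_w\ge\lambda(d_w-\lambda)$ we have $1+\lambda d_w\le(1+\lambda^2)(1+y_w)$, and so
\begin{equation}\label{Y}
W_v\le e^{\delta+x}\,Y,\qquad\mbox{where }Y=\prod_w(1+y_w).
\end{equation}

\subsection{Proof of Theorem~\ref{extinction}(1)}
Take $y_v=\lambda(W_v-1)$. We show by induction on the height that $b:=\E(1+y_v)^s-1\le\eta s\lambda^2$ if $\delta$ is small. At height zero $y_v\le\lambda\delta$, so it suffices that $\delta\le\eta\lambda$.

For the inductive step put $Q_0=\lambda e^{\delta+x}$. By \eqref{Y} we have $1+y_v\le1-\lambda+Q_0Y$. The derivative of $(1-\lambda+\lambda e^t)^s$ in $t\in[0,\delta+x]$ is at most $s(Q_0\wedge Q_0^s)$. The derivative of $(1-\lambda+Q_0Y)^s$ in $Y$ is at most $sQ_0^sY^{s-1}$. Therefore
$$(1+y_v)^s-1\le s(\delta+x)(Q_0\wedge Q_0^s)+Q_0^s(Y^s-1).$$
Given the number $\xi$ of children, the induction hypothesis yields $\E[Y^s-1\mid\xi]\le\eta sx\,e^{\eta sx}$. Hence
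$$\E(1+y_v)^s-1\le e^\delta\Big(s\delta\,\E Q^s+s\lambda^2\,\E[\xi(Q\wedge Q^s)]+\eta s\lambda^2\,\E[\xi Q^s]\Big).$$
By \eqref{ext1} this is at most $\eta s\lambda^2$ for a small $\delta$ not depending on the height.\qed

\subsection{Proof of Theorem~\ref{extinction}(2)}
The bound \eqref{Y} charges the factor $e^x$ to a vertex. For bounded $x$ we now have to improve this to $T(x)$. We do so by following the star process exactly and treating all deeper excursions as a perturbation. Throughout we take $\delta=\lambda^2$.

Call an exit of $v$ reached from $(v,0)$ \emph{indirect} if it comes after the first recovery mark at $v$. Let $n_v$ be the expected number of these exits. Let $I_v=\infty$ if $R_v=\infty$, and otherwise let $I_v$ be the time of the last indirect exit, or zero if there is none. Put $\kappa_v=\|I_v\|$. The last exit before the first recovery mark has mean at most $\lambda$, so
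\begin{equation}\label{kappa}
\kappa_v\le d_v,\qquad\|R_v\|\le\lambda+\kappa_v.
\end{equation}
In this subsection we use \eqref{Y} with
$$y_v=\lambda\max\{\kappa_v,\,d_v-\lambda\},\qquad\mbox{and write}\qquad z=\sum_wy_w.$$

\begin{lemma}\label{light}
For all $M$ and $\eps\le\frac1{10}$ there is $z_0\in(0,1]$ such that, if $x\le M$ and $z\le z_0$,
$$y_v\le\lambda\big((1+\eps)T(x)z+o(\lambda+x)\big).$$
The error term refers to $\lambda\downarrow0$ and is uniform over all such trees.
\end{lemma}

\begin{proof}
We write $V^t$ for the value of a variable $V$ in the representation shifted by time $t$.

\emph{First} we compare $D_v$ with $R_v$. Suppose $R_v\le t<D_v$, and let $u$ be the first entrance with $R_v(u)>R_v$. Almost surely $u<R_v$, and $[u,t]$ is covered by the intervals of entrances $u'\ge u$ with $R_v(u')>R_v$. The paths realising these intervals cannot meet a path from $(v,0)$, by definition of $R_v$. So $\{R_v>u\}$ and $\{D_v^u>t-u\}$ occur disjointly. Integrating over the entrance $u$ and using the BK inequality,
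$$\P(D_v>t)\le\P(R_v>t)+\lambda\int_0^t\P(R_v>u)\,\P(D_v>t-u)\,du.$$
Integration over $t\le N$ gives
\begin{equation}\label{BK}
d_v\le\|R_v\|+\lambda\|R_v\|\,d_v.
\end{equation}

\emph{Second} we bound $n_w$. Run the process on $\cT_w$ from $\{w\}$, and let $\ell$ be the time for which $w$ is infected after its first recovery. Then $n_w=\lambda\E\ell$ and $\kappa_w\ge\E f(\ell)$, with $f$ from \eqref{f}. As $f(t)\ge t(\lambda t\wedge1)/3$, we have $\lambda t\le\lambda\gamma+3f(t)/\gamma$ for all $\gamma\in(0,1]$. Hence
\begin{equation}\label{beta}
\beta:=\lambda\sum_wn_w\le\gamma x+3z/\gamma.
\end{equation}

\emph{Third} we decompose the paths from $(v,0)$ to an indirect exit or a ghost mark. Let $\zeta$, $G$ and $G'$ refer to the star formed by $v$ and its children. If every excursion of such a path from $v$ is completed and forms a direct pair, the path ends at $(v,t)$ with $v\in\zeta_t$. The contribution of these paths to $\kappa_v$ is at most
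$$\lambda\int_0^\infty t\big(\P(v\in\zeta_t)-e^{-t}\big)\,dt+\delta G=\lambda(G'-1)+\delta G.$$
Any other path has a first excursion that is not of this form. It starts with an entrance of a child $w$ at a time $\sigma$ with $v\in\zeta_\sigma$. It ends at a ghost mark, or at an exit $\sigma'$ of $w$ that is indirect as seen from $(w,\sigma)$. The contribution of these paths to $I_v$ is therefore at most
$$\sum_{w,\sigma}\Big(I_w^\sigma+\sum_{\sigma'}\big(\sigma\one_{\{R_v^{\sigma'}>0\}}+R_v^{\sigma'}\big)\Big).$$
We truncate each term at $N$ and use the Markov property at $\sigma'$ and at $\sigma$. By \eqref{blocked}, $\limsup_N\P(R_v>0)\le\lambda W_v$. With \eqref{kappa} we obtain
$$\kappa_v\le\lambda(G'-1)+\delta G+Gz+\beta\big(\lambda W_vG'+G(\lambda+\kappa_v)\big).$$

Here $G$, $G'$ and $W_v\le e^{M+2}$ are bounded in terms of $M$. Choose $\gamma$ and then $z_0$ so that \eqref{beta} gives $\beta G\le\eps/4$. As also $\beta=O(x+z)$, Lemma~\ref{limit} yields
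$$\kappa_v\le(1+\eps/2)\,T(x)z+o(\lambda+x).$$
Finally \eqref{kappa} and \eqref{BK} give $d_v-\lambda\le\kappa_v+O(\lambda)(\lambda+\kappa_v)$, which completes the proof.
\end{proof}

Assume \eqref{ext2} and write $x=\lambda^2\xi$. By \eqref{Tfacts}, with $C=C(\eps)$,
\begin{equation}\label{moments}
\E x\le\E[xT(x)]\le(1-4\eps)\lambda,\qquad\E[xe^{(1+3\eps)x}]\le C\lambda,\qquad\E e^{(1+4\eps)x}\le1+\lambda.
\end{equation}
Let $p=1+\eps$. Choose $M\ge1$ with $2Ce^{-\eps M}\le\eps$, and take $z_0$ from Lemma~\ref{light}. Choose $C_1\ge1$ such that
$$2e^MY\le C_1\big(Y^p-1-p(Y-1)\big)\qquad\mbox{for all }Y\ge1+z_0,$$
and put $\eta=\eps/(10C_1M)$. We show by induction on the height that, for small $\lambda$,
\begin{equation}\label{induction}
\E y_v\le\eta\lambda^2,\qquad\E y_v^p\le\eta^2\lambda^2.
\end{equation}
All error terms below are uniform in the height and in the offspring law.

At height zero Lemma~\ref{light} gives $y_v=o(\lambda^2)$. Suppose \eqref{induction} holds for the children. Then $\E[z\mid\xi]\le\eta x$ and $\xi\,\E y_w\le\E[Y-1\mid\xi]\le\eta xe^{\eta x}$. Since $(1+y)^p\le1+py+y^p$, also
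\begin{equation}\label{Yp}
\E[Y^p\mid\xi]\le e^u,\qquad\mbox{where }u:=\xi\,(p\,\E y_w+\E y_w^p)\le3\eta x.
\end{equation}
We split $\E y_v$ into three parts.
\smallskip

{\bf (i) $x\le M$ and $z\le z_0$.} By Lemma~\ref{light} and \eqref{moments} the contribution is at most $(1-3\eps)\eta\lambda^2+o(\lambda^2)$.
\smallskip

{\bf (ii) $x\le M$ and $z>z_0$.} Here $Y\ge1+z_0$ and $y_v\le\lambda W_v\le2\lambda e^MY$. As $u\le1$, \eqref{Yp} gives
$$\E[Y^p-1-p(Y-1)\mid\xi]\le\xi\,\E y_w^p+u^2\le10M\eta^2x.$$
The contribution is at most $10C_1M\eta^2\lambda^2=\eps\eta\lambda^2$.
\smallskip

{\bf (iii) $x>M$.} By \eqref{rec} and \eqref{Y} we have $y_v\le\lambda d_v\le\lambda(2e^x(Y-1)+\omega)$, where $\omega=(e^{\delta+x}-h_v)_+$. The first term contributes at most $2Ce^{-\eps M}\eta\lambda^2\le\eps\eta\lambda^2$. By Lemma~\ref{limit}, $\omega\to0$ uniformly on $\{x\le M'\}$ for each fixed $M'>M$, and always $\omega\le2e^x$. So \eqref{moments} gives $\E[\omega;x>M]\le o(\lambda)+2C\lambda e^{-\eps M'}$. As $M'$ is arbitrary, the second term contributes $o(\lambda^2)$.
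\smallskip

Altogether $\E y_v\le(1-\eps)\eta\lambda^2+o(\lambda^2)$, which gives the first bound in \eqref{induction}. For the second, \eqref{Y}, \eqref{Yp} and \eqref{moments} give $\E W_v^p\le1+O(\lambda)$. As $y_v\le\lambda(W_v-1+\lambda)$,
$$\E y_v^p\le2\lambda^p\big(\E W_v^p-1+\lambda^p\big)=O(\lambda^{2+\eps}).$$
This closes the induction and bounds $\E W_o^p$ uniformly in the height.\qed

\section{Application to general degree distributions}

We now prove Theorem~\ref{main}. Fix $0<\eps\le\frac1{10}$. For an auxiliary rate $\lambda'$ we write $x'=\lambda'^2\xi$ and $A=A_{\lambda'}(\xi)$. If $\lambda'>\Lambda$ then $\E[\xi A^s]>1$ for all $s\in[0,1]$. If $\lambda'<\Lambda$ then, as $A\ge\lambda'$, there is $s\in(0,1]$ with
\begin{equation}\label{below}
\E[\xi A^s]\le1\qquad\mbox{and}\qquad\lambda'^s\le1/m.
\end{equation}
In particular $\Lambda\le1/m$.

\subsubsection*{Survival for large mean}
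Let $\Lambda<\lambda'\le2/m$ and $\lambda=(1+4\eps)\lambda'$. Since $(1-3\eps)(1+4\eps)^2\ge1+3\eps$, we have
$\hat a:=\lambda e^{(1-3\eps)\lambda^2\xi}\ge\lambda'e^{(1+3\eps)x'}$.
Choose $M$ with $\eps e^{\eps M}\ge B$. If $\E[\xi A;x'>M]<\eps$ then $\E[\xi A;x'\le M]>1-\eps$, and condition (i) of Theorem~\ref{survival} holds with $2M$ in place of $M$.

Otherwise we verify condition (iii). For $s\ge1/(1+\eps)$ we have $\hat a^s\ge Ae^{\eps x'}$, so $\E[\xi\hat a^s]\ge B$. For $s\le1/(1+\eps)$ we have $A^{(1+\eps)s}\le\lambda'^{\eps s}\hat a^s$, so
$$\E[\xi\hat a^s]\ge\lambda'^{-\eps s}\vee m\lambda'^s\ge m^{\eps/(1+\eps)}.$$
Thus there is $m_0(\eps)$ such that $\lambda_1\le(1+4\eps)\Lambda$ whenever $m\ge m_0(\eps)$. This gives the upper bound in (b), and in (a) for large $m$.

\subsubsection*{Survival for bounded mean}
Let $m_*\le m\le m^*$, and let $\lambda'>\Lambda$ be so small that $s=(1+\eps)\log m/\log(1/\lambda')\le1$. With $y=x'/\log(1/\lambda')$ we have $A^s\le m^{(1+\eps)(y-1)}$, and hence
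\begin{equation}\label{excess}
\E\big[\xi m^{(1+\eps)y};y>\eps/4\big]\ge m^{1+\eps}-m^{1+\eps/2}\ge c_*,
\end{equation}
where $c_*=c_*(\eps,m_*)>0$.

For (a) take $\lambda=C\lambda'$, so that $\lambda^2\xi/L\ge C^2y$. For large $C$ the expectation in condition (ii) of Theorem~\ref{survival} is at least $c_*m_*^{C^2\eps/8}\ge Bm^2$. Thus $\lambda_1\le C\Lambda$ if $\Lambda$ is below a positive constant. For larger $\Lambda$ we use $\lambda_1\le1/(m_*-1)$.

For (c) take $\lambda'=(1+\eps)\Lambda$ and $\lambda=(1+4\eps)\lambda'$. By uniform integrability $m$ is bounded, and for fixed $M\ge2$ the part of \eqref{excess} with $y\le M$ tends to zero. As $(1-3\eps)\lambda^2\xi/L\ge(1+3\eps)y$, the expectation in condition (ii) is eventually at least $c_*m_*^{2\eps M}/2$. This exceeds $Bm^2$ for large $M$, so eventually $\lambda_1\le(1+4\eps)(1+\eps)\Lambda$.

\subsubsection*{Extinction in part (a)}
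Let $\lambda'<\Lambda$, with $s$ as in \eqref{below}. Put $\eta=2/(m_*-1)$ and $\lambda=c\lambda'$, where $c\le1/m_*$ and $c^2(1+\eta)\le\frac14$. Then $Q\le c\lambda'e^{x'/4}$, while $A\ge\lambda'e^{x'/2}$. If $s\le\frac12$ this gives $Q^{2s}\le\lambda'^sA^s\le A^s/m_*$. If $s>\frac12$ it gives $Q\le A^s/m_*$. With the exponent $2s\wedge1$, the left side of \eqref{ext1} is therefore at most $(1+\eta^{-1})/m_*<1$. Hence $\lambda_1\ge c\Lambda$.

\subsubsection*{Extinction in parts (b) and (c)}
Let $\lambda'=(1-\eps)\Lambda$, with $s$ as in \eqref{below}, and let $\lambda=(1-4\eps)\lambda'$. If $s\ge1/(1+\eps)$ then \eqref{Tfacts} gives
$$A^s\ge\lambda'T(sx')\ge\lambda'T\big((1+4\eps)\lambda^2\xi\big),$$
so \eqref{ext2} holds.

Otherwise we verify \eqref{ext1} with $\eta=\eps$ and the exponent $t=(1+\eps)s$. As $A\ge4\eps\lambda'e^{(1-4\eps)x'}$, for small $\lambda'$ we have $Q^{1+\eps}\le\lambda'^{\eps/2}A$ and $Q^{1+2\eps}\le A$. The first bound and \eqref{below} give $\E[\xi Q^t]\le m^{-\eps/2}$, which suffices when $m\to\infty$. In case (c) we split at $\lambda^2\xi=1$ and use the second bound with H\"older's inequality, obtaining
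$$\E[\xi(Q\wedge Q^t)]\le e^2\lambda m+\E[\xi;\lambda^2\xi>1]^{\eps/(1+2\eps)}\longrightarrow0.$$
Since $\inf m>1$, \eqref{ext1} again holds eventually. In all cases $\lambda_1\ge(1-4\eps)(1-\eps)\Lambda$ eventually. Letting $\eps\downarrow0$ completes the proof of Theorem~\ref{main}.

\subsubsection*{Proof of Proposition~\ref{meanfield}}
By Theorem~\ref{main} we may replace $\lambda_1$ by $\Lambda\le1/m$. Let $g(y)=e^y-1-y$, fix $\theta<1$ and put $\lambda=\theta/m$. Under the stated condition,
$$\E[\xi A_\lambda(\xi)]=\theta+\tfrac m\theta\,\E g(\theta^2\xi/m^2)\longrightarrow\theta,$$
so eventually $\Lambda\ge\theta/m$. Conversely, if $m\Lambda\to1$ then \eqref{below} eventually holds at the rate $\lambda$, and its second inequality forces $s\to1$. By \eqref{Tfacts},
$$1\ge\lambda\,\E[\xi T(s\lambda^2\xi)]\ge\theta+m\,\E g(s\theta^2\xi/m^2).$$
Thus $\limsup m\,\E g(a\xi/m^2)\le1-\theta$ whenever $a<\theta^2$, and we let $\theta\uparrow1$.\qed

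\section{Application to scale-free networks}

We prove Proposition~\ref{scalefree} by computing the asymptotics of $\Lambda$. This suffices, because $m\to\infty$ for $\tau\le3$, while for $\tau>3$ the variables $\xi\le Z$ are uniformly integrable and $m\to\E Z>1$. We use that $\E[\xi;\xi\ge uK]$ has order $K^{3-\tau}$ for fixed $0<u<1$, and that $m$ has order $K^{3-\tau}$ for $\tau<3$ and order $\log K$ for $\tau=3$.

\subsubsection*{The case $\tau<5/2$}
For $\lambda\le1/m$ we have $\lambda^2K\to0$, so $A_\lambda(\xi)\sim\lambda$ uniformly. Hence $\Lambda\sim1/m$.

\subsubsection*{The case $\tau=5/2$}
Let $\lambda^2K=\theta$ be fixed. For large $K$ we have $A_\lambda(\xi)\le1$, so $s=1$ is optimal. Moreover
$$\E[\xi A_\lambda(\xi)]=\lambda^{-1}\E[e^{\lambda^2\xi}-1]\longrightarrow\frac{\mathfrak c}{2\sqrt\theta}\int_0^1(e^{\theta u}-1)\,u^{-3/2}\,du.$$
The limit increases strictly from zero to infinity with $\theta$, so $\Lambda^2K\to\theta_*$.

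\subsubsection*{The case $5/2<\tau\le3$}
Let $\lambda^2K=\theta\log K$, so that $A_\lambda(uK)=K^{\theta u-1/2+o(1)}$. Letting $u\uparrow1$ shows that $\E[\xi A_\lambda(\xi)]=K^{5/2-\tau+\theta+o(1)}$. Hence $\lambda\le\Lambda$ eventually if $\theta<\tau-\frac52$. If $\tau-\frac52<\theta<\frac12$ then $s=1$ is optimal, and $\lambda\ge\Lambda$ eventually.

It remains to treat $\tau=3$ and $\theta>\frac12$. There are then $u<1$ and $\gamma>0$ with $A_\lambda(uK)\ge K^\gamma$ for large $K$. So $\E[\xi A_\lambda(\xi)^s]\ge mK^{-s/2}\vee cK^{\gamma s}$, which tends to infinity uniformly in $s$ because $m\to\infty$.

\subsubsection*{The case $\tau>3$}
Let $\lambda^2K=\theta\log^2K$, so that $L\sim\frac12\log K$, and write $s=t/L$.

If $2\theta\log\E Z<\tau-3$, fix $t>\log\E Z$ and $\gamma$ with $2t\theta<\gamma<\tau-3$. For large $K$ and all $k\le K$ we have $e^{s\lambda^2k}\le K^{\gamma k/K}\le(k\vee3)^\gamma$. As $\E Z^{1+\gamma}<\infty$, dominated convergence gives
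$$\E[\xi A_\lambda(\xi)^s]\le e^{-t}\,\E[\xi e^{s\lambda^2\xi}]\longrightarrow e^{-t}\,\E Z<1.$$

If $2\theta\log\E Z>\tau-3$, fix $t_0<\log\E Z$ and $u<1$ with $2t_0\theta u>\tau-3$. For $t\le t_0$ the expectation is at least $me^{-t_0}$, which eventually exceeds one. For $t\ge t_0$ the event $\{\xi\ge uK\}$ contributes at least $K^{3-\tau+2t_0\theta u+o(1)}\to\infty$. Hence $\Lambda^2K/\log^2K\to(\tau-3)/(2\log\E Z)$, which completes the proof.

\section{Conclusions}

We have expressed the epidemic threshold of a random network through the one-dimensional minimisation \eqref{Lambda}. The mean-field value $1/m$, the vanishing threshold for heavy tails and the logarithmic corrections for truncated power laws are all instances of this formula. Upper bounds on the threshold come from three explicit strategies. Lower bounds come from a renewal argument that waits only for the infections that will return.

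Some questions are not settled here. The constants in Theorem~\ref{main}(a) are not controlled as $m\downarrow1$. For bounded means without uniform integrability we obtain only the order of the threshold. Stars can then form branching groups with non-negligible probability, and we do not know whether this changes the leading constant. We have also not estimated the metastable density just above the threshold. Finally, it would be interesting to find a formula that interpolates between \eqref{Lambda} and the evolving networks of~\cite{JLM} as the update rate increases from zero.

\end{document}
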